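\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Dimensions of automorphism groups]{A short proof of the upper
semicontinuity of the dimensions of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fridman, Ma and Poletsky proved that the dimension of the automorphism
group of a bounded domain in $\CC^n$ is upper semicontinuous with
respect to Hausdorff convergence of boundaries. We derive this theorem
in about a page from the theorems of Montel and Hurwitz, without
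invariant metrics. We also show by an example that a convention implicit
in their notion of convergence is necessary.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The biholomorphic self-maps of a bounded domain $D\subset\CC^n$ form a
real Lie group $\Aut(D)$. Greene and Krantz \cite{GK} showed that if $D$
is strongly pseudoconvex and not biholomorphic to the ball, then the
group of every domain $C^2$-close to $D$ embeds in $\Aut(D)$. Related
results can be found in \cite{Ma,FP,GKi}. No such embedding need exist
when the boundaries are only close in the Hausdorff distance: by
\cite{FP}, every bounded domain can be approximated in this sense by
domains with an automorphism of any prescribed finite order. Fridman, Ma
and Poletsky \cite{FMP} discovered that the \emph{dimension} of the
group nevertheless cannot increase.

Following \cite{FMP}, let $\HH^n$ denote the space of bounded domains in
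$\CC^n$. We write $D_j\to D$ in $\HH^n$ if $\bd D_j\to\bd D$ in the
Hausdorff distance and some point of $D$ lies in $D_j$ for all large $j$.
The second requirement keeps $D_j$ from collapsing onto $\bd D$. It is
not written into the definition in \cite{FMP}, but it is used there at
the start of the proofs of Theorems 2.5 and 0.2. Example~\ref{E:thin}
shows that their theorem would be false without it.

\begin{Theorem}[{\cite[Theorem 0.2]{FMP}}]\label{T:main}
If $D_j\to D$ in $\HH^n$, then $\dim\Aut(D_j)\le\dim\Aut(D)$ for all
large $j$. That is, $\dim\Aut$ is upper semicontinuous on $\HH^n$.
\end{Theorem}

The main difficulty is to bound a complete holomorphic vector field on a
compact set by its size on a fixed ball, uniformly in $j$. In \cite{FMP}
this takes four lemmas. Estimates for Carath\'eodory extremal functions
carry the bound from a ball to a slightly larger one, and the result is
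iterated along chains of balls. The flows are then extended to complex
time in order to pass to the limit. The survey \cite{FM} refers to this
proof, and we know of no other.

Our proof rests on one observation. If the fields are uniformly bounded
on a ball, then for small times their flows are close to the identity on
that ball. By Vitali's theorem they are then $C^1$-close to the identity
on any given compact set. There a flow displaces each point by at least
half of what its initial velocity predicts, and no displacement can
exceed the diameter of the domain. This bounds the fields
(Lemma~\ref{L:bound}). The same $C^1$ estimate, with Hurwitz's theorem,
shows that their limits are complete (Lemma~\ref{L:complete}).

The plan of normalizing vector fields on a ball, passing to a limit and
using the $L^2$ product on that ball is taken from \cite{FMP}. The two
devices we use to carry it out are classical. Averaging the Jacobian
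matrix of a flow over a short time is the usual way to prove that a
continuous one-parameter group or semigroup has a generator; see the
Bochner--Montgomery theory in \cite[Ch.~V]{MZ}, and \cite{BP,Ab}.
Applying Hurwitz's theorem to Jacobian determinants comes from
H.~Cartan's theorem on limits of automorphisms \cite[Ch.~5]{N}. Our
contribution is to notice that these devices replace all the metric
estimates, as well as the passage to complex time.

\section{Some standard facts}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator
norm of a matrix, and put $\|X\|_K=\sup_K|X|$. The Jacobian matrix of a
holomorphic map $f$ is $f'$, and $I$ is the identity matrix.

Convergence $D_j\to D$ will be used only through three consequences:
\begin{enumerate}
\item[(a)] all $D_j$ lie in one ball $\{|z|<R\}$;
\item[(b)] each compact set $K\subset D$ lies in $D_j$ for all large $j$;
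\item[(c)] each $w\in\bd D$ is a limit of points $w_j\notin D_j$.
\end{enumerate}
Properties (a) and (c) are immediate from $\bd D_j\to\bd D$. For (b),
enlarge $K$ to a connected compact subset of $D$ containing the common
point. For large $j$ this set meets $D_j$ and misses $\bd D_j$, so it
lies in $D_j$.

A holomorphic vector field $X\colon D\to\CC^n$ is \emph{complete} if its
integral curves exist in $D$ for all real times. Its flow $g^t$ is then
a one-parameter subgroup of $\Aut(D)$. By H.~Cartan's theorem
(\cite{C}, \cite[Ch.~9]{N}), the complete fields on a bounded domain $D$
form a real vector space $\g(D)$ of finite dimension equal to
$\dim\Aut(D)$. Differentiating $g^{t+s}(z)=g^t(g^s(z))$ in $s$ at $s=0$
gives
\begin{equation}\label{e:flow}
\frac{\bd}{\bd t}\,g^t(z)=(g^t)'(z)\,X(z).
\end{equation}

We use the following textbook theorems for holomorphic maps $f_k$ on
$D$. Convergence of maps means uniform convergence on compact sets, and
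it implies convergence of derivatives. It suffices that each compact
subset of $D$ lie in the domain of $f_k$ for large $k$, as in (b).
\begin{itemize}
\item \emph{Montel and Vitali.} A sequence bounded on each compact set
has a convergent subsequence. If it also converges pointwise on a ball,
then the whole sequence converges on $D$.
\item \emph{Hurwitz.} A limit of nowhere vanishing holomorphic functions
on $D$ vanishes either nowhere or identically.
\item \emph{Inverse function theorem.} If $f_k\to f$, $\det f'(z)\ne0$
and $w_k\to f(z)$, then $w_k$ is a value of $f_k$ for all large $k$.
(For large $k$, the map
$\zeta\mapsto\zeta-f'(z)^{-1}(f_k(\zeta)-w_k)$ is a contraction of a
fixed small closed ball about $z$ into itself.)
\end{itemize}

\section{Proof of Theorem \ref{T:main}}

Fix a ball $B$ with center $p$ and $\overline B\subset D$. By (b) we may
assume that $\overline B\subset D_j$ for all $j$. In both lemmas,
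$X_j\in\g(D_j)$ are fields with $\|X_j\|_B\le1$, and $g_j^t$ are their
flows.

\begin{Lemma}\label{L:bound}
For every compact set $K\subset D$ there is $\tau>0$ such that, for all
large $j$,
\begin{equation}\label{e:half}
|(g_j^t)'(z)-I|\le\tfrac12\qquad(z\in K,\ |t|\le\tau).
\end{equation}
Moreover, $\|X_j\|_K\le4R/\tau$ for these $j$.
\end{Lemma}

\begin{proof}
If no such $\tau$ exists, there are $j_k\to\infty$ and $t_k\to0$ such
that the maps $f_k=g_{j_k}^{t_k}$ satisfy $\|f_k'-I\|_K>\frac12$.
Integral curves have speed at most $1$ while they are in $B$. Hence
$|f_k(z)-z|\le|t_k|$ whenever $z\in B$ and $|t_k|<\dist(z,\bd B)$, and
so $f_k\to\mathrm{id}$ pointwise on $B$. Since $|f_k|<R$, Vitali's
theorem and the identity theorem give $f_k\to\mathrm{id}$ on $D$. Thus
$\|f_k'-I\|_K\to0$, a contradiction.

Now integrate \eqref{e:flow} over $[0,\tau]$. For $z\in K$,
\[
g_j^\tau(z)-z=\tau X_j(z)+\int_0^\tau\big((g_j^t)'(z)-I\big)X_j(z)\,dt .
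\]
By \eqref{e:half} and (a),
$\frac\tau2|X_j(z)|\le|g_j^\tau(z)-z|\le2R$.
\end{proof}

\begin{Lemma}\label{L:complete}
If $X_j\to X$ on $D$, then $X\in\g(D)$.
\end{Lemma}

\begin{proof}
Take $\tau$ from Lemma~\ref{L:bound} for $K=\{p\}$. It is enough to show
that, for every $z\in D$, the integral curve $\gamma$ of $X$ with
$\gamma(0)=z$ exists on $[-\tau,\tau]$, because it can then be continued
indefinitely in steps of length $\tau$.

If this fails for some $z$, then $\gamma$ leaves every compact subset of
$D$, so $\gamma(t_k)\to w\in\bd D$ for some times $|t_k|\le\tau$. For
each $k$ we have $g_j^{t_k}(z)\to\gamma(t_k)$ as $j\to\infty$, by the
continuous dependence of integral curves on the field. We can therefore
choose $j_k\to\infty$ so that the automorphisms $f_k=g_{j_k}^{t_k}$ of
$D_{j_k}$ satisfy $f_k(z)\to w$. By Montel's theorem we may assume that
$f_k\to f$ on $D$. Then $f(z)=w$.

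By \eqref{e:half}, $|f'(p)-I|\le\frac12$, so $\det f'(p)\ne0$. The
functions $\det f_k'$ have no zeros, so Hurwitz's theorem gives
$\det f'(z)\ne0$. By (c) there are points $w_k\notin D_{j_k}$ tending to
$w$. By the inverse function theorem, $w_k\in f_k(D_{j_k})=D_{j_k}$ for
large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that, after passing to a subsequence,
$\dim\g(D_j)>\dim\g(D)$ for all $j$. The requirement
\begin{equation}\label{e:orth}
\operatorname{Re}\int_B\langle X_j,Y\rangle\,dV=0
\qquad\text{for all }Y\in\g(D)
\end{equation}
amounts to $\dim\g(D)$ real linear equations, so it has a nonzero
solution $X_j\in\g(D_j)$. By the identity theorem $X_j\not\equiv0$ on
$B$, and we normalize it so that $\|X_j\|_B=1$. By Lemma~\ref{L:bound}
and Montel's theorem, a subsequence converges on $D$ to a field $X$, and
$\|X\|_B=1$. By Lemma~\ref{L:complete}, $X\in\g(D)$. Taking $Y=X$ in
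\eqref{e:orth} and passing to the limit, we get $\int_B|X|^2\,dV=0$.
This contradicts $\|X\|_B=1$.
\end{proof}

Since only (a)--(c) were used, the conclusion holds for every sequence
of domains with these three properties, even if the boundaries do not
converge.

\section{An example}

The following example plays no part in the proof. It explains the common
point in the definition of convergence.

\begin{Example}\label{E:thin}
There are bounded domains $D_j$ and $D$ in $\CC^2$ such that
$\bd D_j\to\bd D$ in the Hausdorff distance, $\dim\Aut(D_j)=6$ for all
$j$, and $\dim\Aut(D)=4$.
\end{Example}

\noindent\emph{Construction.} Let $\Delta$ be the unit disc,
$A=\{1<|\zeta|<2\}$ and $D=A\times\Delta$. For a product of bounded
domains, the identity component of the automorphism group is the product
of those of the factors (H.~Cartan; see \cite[Ch.~5]{N}). Hence
$\dim\Aut(D)=1+3$ and $\dim\Aut(\Delta^2)=6$. Given $\eps>0$, we
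construct a domain biholomorphic to $\Delta^2$ whose boundary is within
Hausdorff distance $3\eps$ of $\bd D$.

1. The set $\bd D$ is connected, and so is its open $\eps$-neighborhood
$U$. Choose a smooth embedded arc in $U$ through the points of a finite
$\eps$-net of $\bd D$. Approximating it in $C^1$, we obtain a polynomial
map $P\colon\CC\to\CC^2$ that embeds $[0,1]$ in $U$, with every point of
$\bd D$ within $2\eps$ of $P([0,1])$.

2. The smooth curve $t\mapsto[P'(t)]$, $0\le t\le1$, does not fill the
projective line. So there is a unit vector $v$ with $\det(P'(t),v)\ne0$
on $[0,1]$. The map $\Phi(\zeta,\eta)=P(\zeta)+\eta v$ is injective on
the compact segment $[0,1]\times\{0\}$ and has invertible Jacobian
matrix there. It therefore maps a neighborhood $W$ of the segment
biholomorphically onto an open subset of $U$.

3. Choose an open rectangle $Q\supset[0,1]$ and $0<\delta<\eps$ so that
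the closure of $Q\times\delta\Delta$ lies in $W$. By the Riemann mapping
theorem, $\Phi(Q\times\delta\Delta)$ is biholomorphic to $\Delta^2$. Its
boundary lies in $U$ and contains the arc $P([0,1])+\delta v$, so it is
within Hausdorff distance $3\eps$ of $\bd D$. Taking $\eps=1/j$ gives
$D_j$.\qed

\end{document}
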